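\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\CI}{\operatorname{CI}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
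\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tilM}{\tilde{M}}

\begin{document}
\title[Polarization change without flags]
{Blowing-ups for the polarization change without flags,
in any rank and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_-$ and $H_+$ be arbitrary ample line bundles on a projective scheme $X$ over an algebraically closed field. Yamada compared the corresponding moduli schemes of sheaves by blowing-ups and elementary transforms, for surfaces in characteristic zero and after passing to flag bundles. We remove the flags and the restrictions on dimension and characteristic. When there are no strictly semistable sheaves, the two moduli schemes themselves are joined by blowing-ups and blowing-downs with modular centers, each accompanied by one elementary transform. For primitive types of positive rank on smooth surfaces with $K_X\cdot H_\pm<0$, all centers can be taken smooth. The tool is the notion of a complete isomorphism of sheaves.
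\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a projective scheme over an algebraically closed field $k$ of any characteristic, let $H_-$ and $H_+$ be any two ample line bundles on $X$, and let $c$ be the type of a coherent sheaf of dimension $d>0$. Write $M(H_\pm)$ for the projective moduli scheme of $H_\pm$-semistable sheaves of type $c$ \cite{Si,La1,La2}, and $M^s(H_\pm)$ for its stable locus. We compare these schemes through a diagram
\begin{equation}\label{eq:main}
\vcenter{\xymatrix@C=1.4em{
 & \tilM_0 \ar[dl]_{p_0}\ar[dr]^{q_0} & & \cdots\ar[dl]_{p_1} &
 \tilM_{N-1}\ar[dr]^{q_{N-1}} & \\
 M_0\ar[d]_{h_-} & & M_1 & & & M_N\ar[d]^{h_+}\\
 M(H_-) & & & & & M(H_+).}}
\end{equation}
Yamada \cite{Ya2} constructed such a diagram for a smooth surface in characteristic zero and polarizations in adjacent chambers. There the $M_i$ parametrize sheaves with a full flag of sections, and the fibers of $h_\pm$ over stable sheaves are flag varieties. So the blowing-ups modify flag bundles, and not the moduli schemes themselves.

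Say that $c$ has {\it property} (P) if no $H_-$- or $H_+$-semistable sheaf of type $c$ has a nonzero proper subsheaf whose type is proportional to $c$. This holds if $c$ is primitive, and also if there are no strictly semistable sheaves.

\begin{thm}\label{thm:main}
There is a diagram \eqref{eq:main} with the following properties.
\begin{enumerate}
\item Each $M_i$ is a projective moduli scheme of stable linked sheaves (Definition \ref{defn:linked}), and carries two universal twisted families of pure sheaves of type $c$. On $M_0$ the two families agree and are $H_-$-semistable; on $M_N$ they agree and are $H_+$-semistable. The maps $h_\pm$ classify them.
\item The maps $p_i$ and $q_i$ are the blowing-ups along the subschemes of objects that lose stability at a wall, and they have the same exceptional divisor. On $\tilM_i$ one of the two families is unchanged, and the other undergoes one elementary transform along this divisor.
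\item If $c$ has property {\rm(P)}, then $h_\pm$ is an isomorphism over $M^s(H_\pm)$. In particular
\[ M_0=M(H_-)\quad\text{and}\quad M_N=M(H_+) \]
when there are no strictly semistable sheaves. Without {\rm(P)}, $h_\pm$ is an \'etale locally trivial bundle over $M^s(H_\pm)$ whose fiber is a product of two projective spaces.
\item Let $U$ be the locus of sheaves that are stable for both polarizations. Then $h_-^{-1}(U)\simeq h_+^{-1}(U)$ is open in every $M_i$ and meets no center.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:smooth}
Suppose that $X$ is a smooth surface, that $K_X\cdot H_\pm<0$, and that $c$ is primitive of positive rank. Then the diagram of Theorem \ref{thm:main} can be chosen so that all $M_i$ and all centers are smooth.
\end{thm}

Without (P) one cannot in general make $h_\pm$ birational (Remark \ref{rem:sharp}). As in \cite{Ya2}, a center may contain whole components, which then disappear. We do not claim that the blowing-ups can all be placed before the blowing-downs.

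The difficulty in higher rank is that a sheaf on a wall may have many summands. A flag cuts the automorphism group down to a torus and supplies enough parameters to separate the walls, but it adds moduli. We decorate a sheaf instead with a {\it complete isomorphism} from an $H_-$-semistable sheaf. This does both jobs, and on an $H_-$-stable sheaf it is just an isomorphism. Varying the stability parameter leads from $M(H_-)$ to the scheme of all complete isomorphisms between $H_-$-stable and $H_+$-stable sheaves. That scheme is symmetric, so exchanging the two polarizations gives the second half of \eqref{eq:main}. The proof of Theorem \ref{thm:main} uses no chamber structure on the ample cone.

We turn to earlier work. In rank two on surfaces, diagrams of blowing-ups without flags are due to Ellingsrud--G\"ottsche \cite{EG} and Friedman--Qin \cite{FQ} for good walls, and to Yamada \cite{Ya1} for arbitrary walls. Flags were introduced for higher rank in \cite{Mo,Ya2} and are also used in \cite{Jo}. Variation of GIT \cite{Th1} relates the moduli schemes by Thaddeus flips, on surfaces by Matsuki--Wentworth \cite{MW} and in higher dimension by Schmitt \cite{Sch} and Greb--Ross--Toma \cite{GRT1,GRT2,GRT3}. These flips do not come with modular centers or with a comparison of universal families. The same is true of weak factorization in characteristic zero \cite{AKMW}. Toma \cite{To} makes a generically semistable analytic family semistable after a modification of its base.

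Complete collineations are classical \cite{Va}. Their description by chains of orbits in a Grassmannian is due to Thaddeus \cite{Th2}, and related constructions for bundles appear in \cite{Laf,Ka,MT}. The separation of walls in Lemma \ref{lem:nested} is Yamada's argument \cite[Prop.~2.6]{Ya2}, and the estimates of Section \ref{ss:moduli} adapt those of Simpson \cite{Si}.

Section \ref{ss:CI} treats complete isomorphisms and their deformations. Section \ref{ss:moduli} constructs the moduli schemes of linked sheaves. Section \ref{ss:wall} studies the objects destabilized at a wall, and Section \ref{ss:blowup} assembles the diagram.

\begin{notation}
The {\it type} of a sheaf $E$ is the function $G\mapsto\chi(E\otimes G)$ on vector bundles. It is {\it primitive} if it is not a proper multiple in the group generated by types of coherent sheaves. Fixing finer invariants, such as $c_1$ in the N\'eron--Severi group of a surface, only selects connected components below. A {\it twisted family} is a flat family given on an \'etale cover, with gluing isomorphisms that are defined, and satisfy the cocycle condition, up to units of the base.

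A {\it polarization} is a pair $\sigma=(H,G)$ of an ample line bundle and a vector bundle of constant positive rank. We may assume that $\OO(1)=H$ is very ample. Put $\chi_F(l)=\chi(F\otimes G(l))$ and $h_l(F)=h^0(F\otimes G(l))$. Write $\chi_F(l)=r_F\,l^d/d!+\cdots$, and for $r_F>0$ put $\bar\chi_F=\chi_F/r_F$. The slope $\hat\mu(F)$ is the coefficient of $l^{d-1}/(d-1)!$ in $\bar\chi_F$. Stability is defined by $\bar\chi$; the usual notion is the case $G=\OO$. The bundle $G$ is needed only for Theorem \ref{thm:smooth}.
\end{notation}

\section{Complete isomorphisms of sheaves}\label{ss:CI}

\begin{defn}
A {\it complete isomorphism} $\Phi:E\rightsquigarrow E'$ {\it of length} $e$ consists of filtrations
\[ E=K_0\supsetneq\dots\supsetneq K_e=0,\qquad
   0=W_0\subsetneq\dots\subsetneq W_e=E' \]
and isomorphisms $\phi_a:K_{a-1}/K_a\to W_a/W_{a-1}=:\gr_a$, each given up to a nonzero scalar. We write $\psi$ for the composite $E'\to E'/W_{e-1}\simeq K_{e-1}\subset E$.
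\end{defn}

For vector spaces $V_0$ and $V$ of dimension $\nu$ these are the complete collineations. The following facts hold in any characteristic \cite{Va}, \cite[\S1]{Laf}. Complete collineations are the points of a smooth projective variety $\KK=\KK(V_0,V)$, the closure of the set of isomorphisms in $\prod_{i=1}^{\nu-1}\PP\Hom(\wedge^iV_0,\wedge^iV)$. For each pair of bases, the map
\begin{equation}\label{eq:chart}
(u,s,u')\longmapsto u\cdot\operatorname{diag}(1,\,s_1,\,s_1s_2,\,\dots,\,s_1\cdots s_{\nu-1})\cdot u'
\end{equation}
extends to an open chart of $\KK$. Here $u$ and $u'$ are lower and upper unipotent, and $s\in\Aff^{\nu-1}$. Given $\Phi$ and a basis of $V$ adapted to $W_\bullet$, there is a basis of $V_0$ in which $\Phi=(1,s,1)$, with $s_i=0$ exactly when $i$ is some $\dim W_a$. The image of $\wedge^i\Phi$ is spanned by the lines $\wedge^i\Gamma_i$, where $\Gamma_\bullet$ runs over the full flags refining $W_\bullet$. The last component $\wedge^{\nu-1}\Phi$ is $\psi$.

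To define families we use chains of orbits. Let $t\in\Gm$ act on $E\oplus E'$ by $(1,t)$. A subobject $\Lambda\subset E\oplus E'$ is the same as an isomorphism $K^+/K^-\simeq W^+/W^-$ of subquotients of $E$ and $E'$. The limits of $t\Lambda$ at $0$ and $\infty$ are $K^+\oplus W^-$ and $K^-\oplus W^+$. Thus a complete isomorphism is the same as a chain of $e$ orbit closures from $E\oplus0$ to $0\oplus E'$. We call this its {\it chain}.

For a ring $A$ and $s\in A^{e-1}$, let $C_s\subset(\PP^1_A)^e$ be given by
\begin{equation}\label{eq:Cs}
 x_ay_b=s_{ab}\,y_ax_b\quad(a<b),\qquad s_{ab}=s_a\cdots s_{b-1}.
\end{equation}
This is a flat family of nodal chains, and the $s_a$ are the smoothing parameters of its nodes. A splitting $V_0\simeq V\simeq\bigoplus_{a=1}^eV_a$ embeds $C_s$ in the Grassmannian $\Gr_\nu(V_0\oplus V)$ by the subspaces $\bigoplus_a\{(x_av,y_av):v\in V_a\}$.

\begin{lem}\label{lem:hilb}
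Sending a point to its chain identifies $\KK$ with a connected component of the fixed scheme $\Hilb(\Gr_\nu(V_0\oplus V))^{\Gm}$.
\end{lem}

\begin{proof}
Compare \cite{Th2} in characteristic zero. On the chart \eqref{eq:chart} take $C_s\subset(\PP^1)^\nu$, translated by $(u'^{-1},u)$. Where $\Phi$ is an isomorphism this is the orbit closure of its graph. So these families glue to a morphism from $\KK$, which is injective on points.

The tangent bundle of the Grassmannian is globally generated and a chain is nodal of genus zero, so $H^1$ of its normal bundle vanishes. Hence the Hilbert scheme and its fixed scheme are smooth along the image. When $\Phi$ is an isomorphism, the normal bundle is $(\End V/k)\otimes T_{\PP^1}$. Its invariant sections form $\End V/k$, so the morphism is \'etale there. The image is therefore a smooth connected component, and Zariski's main theorem finishes the proof.
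\end{proof}

Let $\EE$ and $\EE'$ be flat families of type $c$ over a scheme $S$ of finite type, and let $Q$ be the relative Quot scheme of quotients of $\EE\oplus\EE'$ of type $c$. For a polarization $(H,G)$ and an integer $n$, put $V(F)=H^0(F\otimes G(n))$, and use the direct image for families.

\begin{prop}\label{prop:CI}
The chains of complete isomorphisms between the fibers of $\EE$ and $\EE'$ form an open and closed subscheme $\CI(\EE,\EE')$ of $\Hilb(Q/S)^{\Gm}$. For every polarization and $n\gg0$ it is a closed subscheme of $\KK(V(\EE),V(\EE'))$. It is symmetric in $\EE$ and $\EE'$, and is also defined for twisted families.
\end{prop}

\begin{proof}
For $n\gg0$, depending only on a bounded family containing the fibers, $\Lambda\mapsto V(\Lambda)$ is an equivariant closed immersion of $Q$ into the relative Grassmannian of $V(\EE)\oplus V(\EE')$. Take the inverse image of the component in Lemma \ref{lem:hilb} under the induced closed immersion of fixed Hilbert schemes. It is open and closed, and its points are exactly the chains lying in $Q$. So it is independent of $n$ and of the polarization. Exchanging the summands inverts the action and gives the symmetry. Rescaling $\EE$ or $\EE'$ acts on $Q$ through $\Gm$, hence trivially on the fixed scheme, so the construction descends for twisted families.
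\end{proof}

\begin{prop}\label{prop:unob}
Suppose that $\Phi:E\rightsquigarrow E'$ satisfies $\Ext^2_X(\gr_a,\gr_b)=0$ for all $a,b$. Let $A\to\bar A$ be a small extension of Artinian local $k$-algebras. Then every deformation of $(E,E',\Phi)$ over $\bar A$ lifts to $A$, and the lifts of the smoothing parameters of the nodes can be prescribed.
\end{prop}

\begin{proof}
Let $(\EE,\EE',C)$ be the deformation, and let $\sS$ be the homogeneous coordinate ring of $X$. For $n_0\gg0$ put $\sN=\bigoplus_{n\ge n_0}H^0(\EE(n))$, and define $\sN'$ in the same way.

In each degree, $C$ gives an $\bar A$-point of a chart \eqref{eq:chart}. After changing bases and absorbing the $s_i$ that are units, it is a standard chain $C_s$ with $e$ blocks. The $a$-th projection $C\to\PP^1_{\bar A}$ pushes $\OO_C$ forward to $\OO$. So the $a$-th projections found in two degrees differ by an equivariant automorphism of $\PP^1_{\bar A}$, that is, by a unit. After rescaling, one $s$ serves in all degrees. We obtain graded splittings $\sN\simeq\sN'\simeq\bigoplus_a\sN_a\otimes\bar A$, where $\sN_a=\bigoplus_{n\ge n_0}H^0(\gr_a(n))$.

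Let $\rho$ and $\rho'$ be graded endomorphisms of $\sN$ and $\sN'$, with blocks $\rho_{ab},\rho'_{ab}:\sN_b\to\sN_a$. The pair preserves the tautological subbundle on $C_s$ if and only if $\rho_{ab}\,x_by_a=\rho'_{ab}\,x_ay_b$ for all $a,b$. By \eqref{eq:Cs} this says
\[ \rho_{ab}=s_{ab}\,\rho'_{ab},\qquad \rho'_{ba}=s_{ab}\,\rho_{ba}\qquad(a\le b), \]
with $s_{aa}=1$. Such pairs form a graded algebra $\mathfrak{E}_s$, in which one block can be chosen freely for each $(a,b)$. The two module structures give a graded homomorphism $\sS\to\mathfrak{E}_s$.

Lift $s$ to $A$ in any way, and let $I$ be the kernel of $A\to\bar A$. This gives a square-zero extension of $\mathfrak{E}_s$ by $\mathfrak{E}_0\otimes I$, where $\mathfrak{E}_0$ is the algebra at the closed point. The obstruction to lifting the homomorphism lies in the degree zero Hochschild cohomology $HH^2(\sS,\mathfrak{E}_0)_0\otimes I$. Now $\mathfrak{E}_0$ consists of the pairs that preserve $K_\bullet$ and $W_\bullet$ and induce the same maps on the graded pieces. So it has a bimodule filtration with quotients $\Hom_k(\sN_a,\sN_b)$, and
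\[ HH^2(\sS,\Hom_k(\sN_a,\sN_b))_0=\Ext^2_{\sS}(\sN_a,\sN_b)_0=\Ext^2_X(\gr_a,\gr_b)=0. \]
For the second equality, resolve $\sN_a$ by free modules generated in degrees $\ge n_0$, and use that $\gr_b$ is $n_0$-regular.

Hence the homomorphism lifts. We get two finitely generated $A$-flat graded modules, and a family of submodules of their sum over the lifted $C_s$, with flat quotient. Sheafifying gives lifts of $\EE$ and $\EE'$ and an equivariant map from $C_s$ to their Quot scheme. It is a closed immersion because it is one on the closed fiber.
\end{proof}

\section{Moduli theory of linked sheaves}\label{ss:moduli}

Fix two polarizations $\sigma_-$ and $\sigma_+$, and define property (P) with respect to them. In this section and the next, Hilbert polynomials, slopes and twists refer to $\sigma_+=(H,G)$. We write $\chi_c$ and $r$ for $\chi_E$ and $r_E$ when $E$ has type $c$.

We use two theorems of Langer \cite[\S4]{La1}, \cite[\S3]{La2}. Pure sheaves of type $c$ with $\hat\mu_{\min}$ bounded below form a bounded family. Moreover there is a constant $\beta$ such that
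\begin{equation}\label{eq:LS}
 h_l(F)\le\frac{r_F}{d!}\,\bigl[\hat\mu_{\max}(F)+l+\beta\bigr]_+^d
\end{equation}
for all pure $d$-dimensional $F$ with $r_F\le r$. These are stated for $G=\OO$. They extend to any $G$, as does Grothendieck's lemma \cite[Lem.~1.7.9]{HL}, because for a fixed large $a$ general maps give inclusions $F(-a)^{\oplus\rk G}\subset F\otimes G\subset F(a)^{\oplus\rk G}$.

By \eqref{eq:LS} we can choose $\beta_0$ so that, for $l\gg0$,
\begin{equation}\label{eq:b0}
 \chi_c(l)\le\frac{r}{d!}(l+\beta_0)^d\quad\text{and}\quad h_l(F)\le\frac{r_F}{d!}(l+\beta_0)^d
\end{equation}
for every subsheaf $F$ of a $\sigma_-$-semistable sheaf of type $c$. Then choose $\beta_1$ so large that
\begin{equation}\label{eq:b1}
 (r-r')(l+\beta_0)^d+r'(l+\beta-\beta_1)^d<d!\,\chi_c(l)\qquad(1\le r'\le r,\ l\gg0).
\end{equation}
Let $\mathcal S$ be the bounded open family of pure sheaves of type $c$ with $\hat\mu_{\min}\ge-\beta_1$. Enlarging $\beta_1$, we may assume that it contains all $\sigma_\pm$-semistable sheaves of type $c$.

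Take $m\gg n\gg0$, so that in particular \eqref{eq:b0} and \eqref{eq:b1} hold at $l=n$ and Proposition \ref{prop:CI} applies to $\mathcal S$. Put $\nu=\chi_c(n)\ge3$ and $\kappa=\chi_c(m)$, and let $V$ be a vector space of dimension $\nu$. In the Quot scheme of quotients $V\otimes G^\vee(-n)\to E$ of type $c$, let $R$ be the open set where $E\in\mathcal S$ and $V\simeq V(E)$. The Quot scheme embeds in the Grassmannian $\Gr$ of $\kappa$-dimensional quotients $g$ of $V\otimes T$, where $T=H^0(G^\vee\otimes G(m-n))$. For $V'\subset V$ put
\[ \theta(V')=\kappa\dim V'-\nu\dim g(V'\otimes T). \]

\begin{lem}\label{lem:theta}
Let $V'\subset V$ generate the subsheaf $F$ of a quotient $E$.
\begin{enumerate}
\item If $r\dim V'-\nu r_F$ is nonzero, then $\theta(V')$ has the same sign.
\item At a point of $R$, every saturated subsheaf $F'$ with $\bar\chi_{F'}>\bar\chi_c$ satisfies $\theta(V(F'))>0$.
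\item At a point of $R$ with $E$ semistable, $\theta(V')\le0$ for $V'\ne0$. Equality holds only if $V'=V(F)$ and $\bar\chi_F=\bar\chi_c$.
\end{enumerate}
\end{lem}

\begin{proof}
This is as in \cite[\S4.4]{HL}. The sheaves $F$ form a bounded family, so $\dim g(V'\otimes T)=\chi_F(m)$, and (1) holds for $m\gg n$. The sheaves $F'$ in (2) are bounded independently of $n$ by Grothendieck's lemma, so (2) follows from (1).

For (3), suppose first that $\hat\mu_{\min}(F)$ is below a suitable constant. Then \eqref{eq:LS}, applied to the Harder--Narasimhan factors, gives $h_n(F)<\nu r_F/r$. Otherwise the saturation $F'$ of $F$ lies in a bounded family independent of $n$, and $\dim V'\le\chi_{F'}(n)\le\nu r_F/r$. If both are equalities, then $V'=V(F')$, $F=F'$ and $\bar\chi_F=\bar\chi_c$, so $\theta(V')=0$. In all other cases $\theta(V')<0$ by (1).
\end{proof}

The next lemma is the source of projectivity.

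\begin{lem}\label{lem:proper}
Let $V\otimes G^\vee(-n)\to E$ lie in the closure of $R$. Let $\psi:E\to E_0$ be a homomorphism, where $E_0$ is zero or $\sigma_-$-semistable of type $c$. If $\theta(V')\le0$ for all $V'\subset\ker(V\to V(E_0))$, then the point lies in $R$.
\end{lem}

\begin{proof}
Since $E$ deforms to a pure sheaf, there are a pure sheaf $E^*$ and a map $E\to E^*$ whose kernel is the torsion of $E$ \cite[Prop.~4.4.2]{HL}. By its construction $E^*$ is another flat limit of the same deformation, so it has type $c$.

Let $F^*\subset E^*$ be a subsheaf and let $V'\subset V$ be the inverse image of $V(F^*)$. Let $V''$ be the kernel of $V'\to V(E_0)$, and let $F,F''\subset E$ be generated by $V',V''$. Then $r_{F''}+r_{\psi F}\le r_F\le r_{F^*}$. The hypothesis and Lemma \ref{lem:theta}(1) give $\dim V''\le\nu r_{F''}/r$. Also $\dim V'/V''\le h_n(\psi F)$. By \eqref{eq:b0},
\[ \dim V'\le\frac{r_{F^*}}{d!}(n+\beta_0)^d. \]

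Taking $F^*=0$ shows that $V\to V(E^*)$ is injective. Next let $E^*/F^*$ be the last factor of the slope Harder--Narasimhan filtration. We have $\nu\le\dim V'+h_n(E^*/F^*)$. If $\hat\mu_{\min}(E^*)<-\beta_1$, this contradicts \eqref{eq:LS} and \eqref{eq:b1}. So $E^*\in\mathcal S$, and hence $V\simeq V(E^*)$ generates $E^*$. Thus $E\to E^*$ is surjective. The two sheaves have the same type, so it is an isomorphism.
\end{proof}

To break the ties in Lemma \ref{lem:theta}(3), we add a Grassmannian $\Gr'$ of $\kappa'$-dimensional quotients $g'$ of a space $V\otimes T'$. Put $\theta'(V')=\kappa'\dim V'-\nu\dim g'(V'\otimes T')$. We define a closed invariant subscheme $R'\subset R\times\Gr'$ as follows.

Suppose that (P) holds. The nonzero proper subsheaves $F$ of semistable sheaves $E$ of type $c$ with $\bar\chi_F=\bar\chi_c$ have finitely many types, and none is proportional to $c$. So there is a vector bundle $G'$ with
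\[ r\,\chi(F\otimes G'(m))\ne r_F\,\chi(E\otimes G'(m)) \]
for all of them and all $m\gg0$. Put $T'=H^0(G^\vee\otimes G'(m-n))$, and let $R'\simeq R$ be the graph of the map that sends a point to the quotient $V\otimes T'\to H^0(E\otimes G'(m))$.

If (P) fails, put $T'=k$, $\kappa'=\nu-1$ and $R'=R\times\Gr'$. This adds a line $\ell\subset V(E)$ to the data, and $\theta'(V')$ is $\nu-\dim V'$ or $-\dim V'$.

In both cases, at a point of $R'$ with $E$ semistable,
\begin{equation}\label{eq:ties}
 (\theta(V'),\theta'(V'))\ne(0,0)\qquad\text{for }0\ne V'\subsetneq V.
\end{equation}
Put $\eta=1/(4\nu\kappa')$, so that $|\eta\theta'|\le1/4$.

\begin{cor}\label{cor:B}
The points of $R'$ with $\theta(V')+\eta\theta'(V')<0$ for all $0\ne V'\subsetneq V$ form a principal $\PGL(V)$-bundle over a projective scheme $B_+$. It carries a twisted family of $\sigma_+$-semistable sheaves. Over the moduli scheme of stable sheaves, $B_+$ is an isomorphism if {\rm(P)} holds, and a $\PP^{\nu-1}$-bundle otherwise.
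\end{cor}

\begin{proof}
The inequalities are the Hilbert--Mumford criterion for $\OO(1,\eta)$ on $\Gr\times\Gr'$. A semistable point in the closure of $R'$ has $\theta\le0$ on all subspaces. It lies in $R'$ by Lemma \ref{lem:proper} with $E_0=0$, and its sheaf is semistable by Lemma \ref{lem:theta}(2). It is then a stable point by \eqref{eq:ties}. The stabilizer in $\operatorname{GL}(V)$ is, as a scheme, the unit group of a subalgebra of $\End V$, so for a stable point it consists of the scalars. Finally, every point with $E$ stable satisfies the inequalities, by Lemma \ref{lem:theta}(3).
\end{proof}

Exchanging the polarizations gives $B_-$. The integers $n,m$ used for one side depend only on the set of semistable sheaves of the other, so there is no circularity.

\begin{defn}\label{defn:linked}
A {\it linked sheaf} consists of a point of $B_-$ with sheaf $E_0$, a sheaf $E\in\mathcal S$, a complete isomorphism $\Phi:E_0\rightsquigarrow E$, and, if (P) fails, a line $\ell\subset V(E)$. Identify $V=V(E)$ and write $W_a$ also for $V(W_a)$. For $V'\subset V$, let $\gamma_i(V')=\dim(V'\cap\Gamma_i)$ for a general full flag $\Gamma_\bullet$ refining $W_\bullet$. Given $\Delta=(\delta_1,\dots,\delta_{\nu-1})\in\QQ_{>0}^{\nu-1}$, put
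\[ w_\Delta(V')=\theta(V')+\eta\theta'(V')+\sum_i\delta_i\Bigl(\gamma_i(V')-\frac{i\dim V'}{\nu}\Bigr). \]
The linked sheaf is {\it $\Delta$-stable} (resp.\ {\it semistable}) if $w_\Delta(V')<0$ (resp.\ $\le0$) for all $0\ne V'\subsetneq V$.
\end{defn}

The function $w_\Delta$ makes sense at every point of the smooth projective variety
\[ \bY=\KK(V_0,V)\times\Gr\times\Gr',\qquad\dim V_0=\nu. \]
It describes GIT stability for $\PGL(V)$ and the ample $\QQ$-line bundle of multidegree $(\delta_1,\dots,\delta_{\nu-1},\nu,\eta\nu)$. Indeed, a one-parameter subgroup has the same Hilbert--Mumford weight on $\wedge^i\Phi$ as on $\wedge^i\Gamma_i$ for general $\Gamma_\bullet$, because these lines span the image. So its total weight is a positive combination of the numbers $-w_\Delta(V')$, where $V'$ runs over its filtration.

As scheme-theoretic stabilizer of a point of $\bY$ in $\operatorname{GL}(V)$ we get the unit group of the algebra
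\begin{equation}\label{eq:stab}
 \mathfrak a=\left\{f\in\End V\ \middle|\ \begin{array}{l}f\text{ preserves }W_\bullet,\ \ker g\text{ and }\ker g',\\ f\text{ is a scalar on each }W_a/W_{a-1}\end{array}\right\}.
\end{equation}
Hence $\PGL(V)$ acts freely on the stable locus. Write $\bM(\Delta)$ for the GIT quotient of $\bY$. It carries a linearized action of $\PGL(V_0)$.

Only finitely many affine functions $\Delta\mapsto w_\Delta(V')$ occur on $\bY$ for $0\ne V'\subsetneq V$. Each has a nonzero coefficient of $\delta_1$. We call their zero sets {\it walls}. Choose a general $\delta'\in\QQ_{>0}^{\nu-1}$ with $\nu\sum\delta'_i<\eta$. From now on $\Delta$ lies on the ray
\[ \Delta(\epsilon)=\delta'+\epsilon\,(1,0,\dots,0,1),\qquad\epsilon\ge0. \]
By generality, the ray lies in no wall, starts on no wall, and has no point on two distinct walls. Write $[\,\cdot\,]$ for $1$ if the enclosed statement holds and $0$ if not. For $0\ne V'\subsetneq V$ we have $\gamma_1=[W_1\subset V']$ and $\gamma_{\nu-1}=\dim V'-1+[V'\subset W_{e-1}]$. Therefore
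\begin{equation}\label{eq:w}
 w_{\Delta(\epsilon)}(V')=\theta+\eta\theta'+\epsilon\bigl([W_1\subset V']+[V'\subset W_{e-1}]-1\bigr)+\omega,
\end{equation}
where $|\omega|<\eta$. Since $\theta$ is an integer, every semistable point satisfies
\begin{equation}\label{eq:key}
 \theta(V')\le0\qquad\text{for all }V'\subset W_{e-1}=\ker\psi.
\end{equation}

The projective frames of $V(E_0)$ form a $\PGL(V_0)$-torsor over $B_-$. A subscript $B$ will denote an associated bundle. By Proposition \ref{prop:CI}, the scheme $Y$ of complete isomorphisms between the families on $B_-$ and $R'$ is a closed subscheme of the part of $\bY_B$ lying over $R'$. It parametrizes linked sheaves with a projective frame of $V(E)$.

\begin{prop}\label{prop:moduli}
For every $\Delta$ on the ray, $Y^{ss}(\Delta)$ is closed in $\bY_B^{ss}(\Delta)$. If $\Delta$ lies on no wall, $\Delta$-stable linked sheaves have a projective moduli scheme $M(\Delta)\subset\bM(\Delta)_B$ with universal twisted families. Moreover:
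\begin{enumerate}
\item For $\epsilon\gg0$, $M(\Delta(\epsilon))$ is $B_-$ if {\rm(P)} holds, and is the bundle of lines in $V(E_0)$ over $B_-$ otherwise.
\item $M(\Delta(0))$ is the scheme $\CI\to B_-\times B_+$ of complete isomorphisms between the two twisted families.
\end{enumerate}
\end{prop}

\begin{proof}
At a point of $Y$, the linear map $\psi:V\to V(E_0)$ comes from a homomorphism $E\to E_0$. This is a closed condition, so it holds on the closure of $Y$. By \eqref{eq:key} and Lemma \ref{lem:proper}, a semistable point of the closure lies over $R$, hence in $Y$. Off the walls, $Y^{ss}(\Delta)$ is a closed invariant subscheme of a principal bundle, and it descends to $M(\Delta)$.

Let $\epsilon\gg0$. If $e\ge2$, then $V'=W_1$ destabilizes by \eqref{eq:w}. If $e=1$, the coefficient of $\epsilon$ is always $-1$, so the point is stable. On the open set $e=1$, a family of complete isomorphisms is an isomorphism up to a unit. This proves (1).

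Let $\epsilon=0$. Semistability forces $\theta\le0$ on all subspaces, so $E$ is semistable. By \eqref{eq:ties}, $\omega$ does not affect the sign in \eqref{eq:w}. So a point of $Y$ is stable exactly when its image in $R'$ satisfies the inequalities of Corollary \ref{cor:B}. This proves (2).
\end{proof}

\section{Linked sheaves destabilized at a wall}\label{ss:wall}

Let $\Delta_0$ be a point of the ray on a wall, and let $\Delta_-$ and $\Delta_+$ be nearby points of the ray on its two sides. Write $w_0$ and $w_\pm$ for the corresponding functions. Both $\Delta_-$- and $\Delta_+$-stable points are $\Delta_0$-semistable.

\begin{lem}\label{lem:nested}
At no point of $\bY$ are there subspaces $0\ne V'\subsetneq V''\subsetneq V$ with $w_0(V')=w_0(V'')=0$. At a $\Delta_0$-semistable point, at most one subspace has $w_+>0$.
\end{lem}

\begin{proof}
Take $\Gamma_\bullet$ general for both subspaces. Let $I'\subsetneq I''$ be the sets of indices at which $V'\cap\Gamma_i$ and $V''\cap\Gamma_i$ jump. The coefficients of the $\delta_i$ in $w_\Delta(V')$ are the partial sums of $1_{I'}-|I'|/\nu$, and likewise for $V''$. On $I'$, on $I''\setminus I'$ and off $I''$, these two functions have signs $(+,-,-)$ and $(+,+,-)$. They are not proportional, so $\Delta_0$ would lie on two distinct walls.

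Each term of $w_\Delta$ is supermodular, so
\[ w_\Delta(V'\cap V'')+w_\Delta(V'+V'')\ge w_\Delta(V')+w_\Delta(V''). \]
Also $w_\Delta(0)=w_\Delta(V)=0$. Suppose that $V'\ne V''$ both have $w_+>0$ at a $\Delta_0$-semistable point. Then $w_0$ vanishes on both, hence on their sum and intersection. By the first assertion $V=V'\oplus V''$. This gives $w_+(V')+w_+(V'')\le0$, a contradiction.
\end{proof}

We call this unique subspace the {\it destabilizer}. Let $\bP_\pm\subset\bM(\Delta_\pm)$ be the reduced closed subscheme of points that are not $\Delta_\mp$-stable. For a splitting $V=V_1\oplus V_2$, let $\lambda(t)$ act by $t$ on $V_1$ and by $1$ on $V_2$.

\begin{prop}\label{prop:local}
\'Etale locally over $\bM(\Delta_0)$, near a strictly semistable point, $\bY^{ss}(\Delta_0)$ has the form
\[ \PGL(V)\times^{\Gm}(L_0\oplus L_1\oplus L_{-1}), \]
where $\Gm$ is such a subgroup $\lambda$ and acts on the vector space $L_j$ with weight $j$. In coordinates $(x_0,x_1,x_{-1})$, the $\Delta_-$-stable locus is $\{x_1\ne0\}$ and the $\Delta_+$-stable locus is $\{x_{-1}\ne0\}$. The points with $x_{-1}=0$ have destabilizer $V_1$.
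\end{prop}

\begin{proof}
Let $y$ be strictly semistable with closed orbit in the semistable locus. Its stabilizer is reductive \cite{Ri}. By \eqref{eq:stab} it is also smooth, connected and solvable, so it is a torus. Hence $\mathfrak a\simeq k^j$ and $V=V_1\oplus\dots\oplus V_j$, with $j\ge2$ because $y$ is not stable. The torus fixes $y$, so $w_0$ vanishes on all partial sums. Lemma \ref{lem:nested} gives $j=2$. Number the summands so that $w_+(V_1)>0$; then $w_-(V_1)<0$.

The weights of $\lambda$ on $T_y\bY$ lie in $\{0,\pm1\}$. This is clear for the Grassmannians. For $\KK$, use a chart \eqref{eq:chart} built from an eigenbasis of $V$ adapted to $W_\bullet$. There $\lambda$ conjugates $u$, fixes $u'$, and multiplies $s_i$ by the ratio of two consecutive eigenvalues.

The orbit of $y$ is closed and separable, and its stabilizer is linearly reductive. Under these hypotheses Luna's slice theorem holds in any characteristic \cite[\S7]{BR}, and it gives the local form, with $L$ the normal space to the orbit. Semistability for $\Delta_\pm$ is semistability relative to $\bM(\Delta_0)$, so it can be read on the slice, as in \cite[\S5]{Th1}. After shrinking the slice, the two linearizations are characters of $\Gm$ of opposite signs. If $x_{-1}=0$, then the limit under $\lambda(t)$ as $t\to0$ is a fixed point of the slice, so $w_+(V_1)>0$. This determines the two stable loci.
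\end{proof}

In this model $\bP_-=\{x_{-1}=0\}$ and $\bP_+=\{x_1=0\}$, so both are smooth. Define the centers as the scheme-theoretic intersections
\[ P_\pm=M(\Delta_\pm)\cap(\bP_\pm)_B. \]
Their scheme structure is modular. For an $S$-point $y$ of $Y^s(\Delta_-)$, call a subbundle $V_1\subset V\otimes\OO_S$ a {\it flat family of destabilizers} if it is the destabilizer on each fiber and if, for a local choice of complement, $\lambda(t)y$ extends over $S\times\Aff^1$. In other words, the associated graded objects must form a flat family.

\begin{prop}\label{prop:P}
A family of $\Delta_-$-stable linked sheaves is classified by a map to $P_-$ if and only if it has a flat family of destabilizers. In that case $V_1$ generates a subsheaf $\FF\subset\EE$ such that $\FF$ and $\EE/\FF$ are flat families of nonzero pure sheaves. The same holds for $P_+$.
\end{prop}

\begin{proof}
Over $\bP_-$ the local model provides the subbundles and the extensions. The subbundles glue by Lemma \ref{lem:nested}, since $\bP_-$ is reduced.

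Conversely, a flat family of destabilizers gives, locally, a map to the attractor scheme of $\lambda$ in $\bY$. The attractor of a smooth scheme is smooth \cite[\S1.4]{Dr}, and $w_+(V_1)$ is locally constant on it. Its $\Delta_-$-stable part with $w_+(V_1)>0$ is thus reduced, and so maps into $\bP_-$ as a scheme.

The extension over $S\times\Aff^1$ is $\Delta_0$-semistable, so it lies in $Y$ by Proposition \ref{prop:moduli}. Its sheaf is flat, hence has no $t$-torsion. It is therefore the subsheaf $\FF\oplus t\EE[t]$ of $\EE[t^{\pm1}]$ generated by $V_1+tV_2$. Its restriction to $t=0$ is $\FF\oplus\EE/\FF$, which is thus a flat family in $\mathcal S$. The summands have spaces of sections $V_1$ and $V_2$, so they are nonzero.
\end{proof}

\section{Blowing-up construction}\label{ss:blowup}

\begin{prop}\label{prop:blup}
The blowing-ups of $M(\Delta_-)$ along $P_-$ and of $M(\Delta_+)$ along $P_+$ are the same scheme $\tilM$ over $B_-$, with the same exceptional divisor $D$. The pull-backs $\EE_\pm$ of the universal sheaves satisfy
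\begin{equation}\label{eq:elm}
 \EE_+\simeq\ker\bigl(\EE_-\longrightarrow(\EE_-|_D)/\FF\bigr)
\end{equation}
as twisted families. If $Y^{ss}(\Delta_0)$ is smooth, then $M(\Delta_\pm)$ and $P_\pm$ are smooth.
\end{prop}

\begin{proof}
In the model of Proposition \ref{prop:local}, the blowing-ups of $\bM(\Delta_\pm)$ along $\bP_\pm$ both equal
\[ L_0\times\operatorname{Tot}_{\PP(L_1)\times\PP(L_{-1})}\OO(-1,-1), \]
with the zero section as exceptional divisor. These identifications extend the identity of the common dense open set. So they glue to a $\PGL(V_0)$-equivariant isomorphism. Call the common blowing-up $\tilde\bM$.

The blowing-up of $M(\Delta_\pm)$ along $P_\pm$ is the schematic closure of $M(\Delta_\pm)\setminus P_\pm$ in $\tilde\bM_B$. These two open schemes coincide, both being the quotient of $Y^s(\Delta_-)\cap Y^s(\Delta_+)$. This proves the first assertion.

\'Etale locally on $\tilM$, write a point as $(x_0,\,s\,a\otimes b)$ with $a\in L_1$ and $b\in L_{-1}$ nowhere zero, so that $D=\{s=0\}$. The two projections lift to $Y$ as
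\[ y_-=(x_0,a,sb),\qquad y_+=(x_0,sa,b). \]
Off $D$ we have $y_+=\lambda(s)y_-$. Up to a scalar, the quotient map of $\EE_+$ is therefore that of $\EE_-$ composed with $(1,s)$ on $V_1\oplus V_2$. Since $\EE_\pm$ are flat and $s$ is not a zero divisor, $\EE_+$ is the subsheaf of $\EE_-$ generated by $V_1+sV_2$. This is \eqref{eq:elm}. The local isomorphisms are compatible up to units because they are so off $D$.

If $Y^{ss}(\Delta_0)$ is smooth, so are the free quotients $M(\Delta_\pm)$. Moreover $Y$ then cuts out a smooth invariant subscheme of the slice, taken \'etale locally over $B_-$. Its intersections with $\{x_{\mp1}=0\}$ are its attractor and repeller, hence smooth. The $P_\pm$ are locally free quotients of open parts of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The argument applies to any two polarizations $\sigma_\pm$; the theorem is the case $\sigma_\pm=(H_\pm,\OO)$. Let $\epsilon$ decrease from a large value to $0$, and apply Proposition \ref{prop:blup} at each of the finitely many walls. By Proposition \ref{prop:moduli}, this joins $B_-$, or a projective bundle over it, to $\CI\to B_-\times B_+$.

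Now exchange $\sigma_-$ and $\sigma_+$. The exchanged construction uses other spaces of sections, but by Proposition \ref{prop:CI} it ends at the same scheme $\CI$, with the same two families. Joining the two halves gives \eqref{eq:main}. Assertions (1) and (2) follow from Propositions \ref{prop:moduli}, \ref{prop:P} and \ref{prop:blup}. Assertion (3) follows from Corollary \ref{cor:B} and Proposition \ref{prop:moduli}(1).

For (4), consider the open set of linked sheaves with $e=1$ and $E_0\in U$. There $\theta\le-1$ on nonzero proper subspaces, by Lemma \ref{lem:theta}(3). So \eqref{eq:w} shows that these objects are stable for every $\epsilon\ge0$. Their description is symmetric in the two polarizations.
\end{proof}

We now let $X$ be a smooth surface and $c$ a type of positive rank. The following result treats one wall of twisted stability. It also gives a smooth modular roof over that wall.

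\begin{prop}\label{prop:good}
Let $\sigma_-,\sigma_0,\sigma_+$ be polarizations with the same $H$, where $K_X\cdot H<0$. Assume that $\sigma_\pm$ have no strictly semistable sheaves of type $c$. Assume also that, for every nonzero saturated subsheaf $F$ of a $\mu_H$-semistable sheaf of type $c$, the inequality $\bar\chi_F\le\bar\chi_c$ for $\sigma_-$ or for $\sigma_+$ implies the same inequality for $\sigma_0$.

Then all terms and centers of the diagram for $(\sigma_-,\sigma_+)$ are smooth. Its middle term $\CI$, which maps to both moduli schemes, is a smooth compactification of their common open set with simple normal crossing boundary.
\end{prop}

\begin{proof}
By symmetry we treat the first half. Let $(E_0,E,\Phi)$ be semistable for some $\Delta$ on the ray. The subsheaf $W_{e-1}\subset E$ is saturated, since $E/W_{e-1}\subset E_0$. By \eqref{eq:key} and Lemma \ref{lem:theta}(2), all its subsheaves satisfy $\bar\chi\le\bar\chi_c$ for $\sigma_+$. In particular $E$ is $\mu_H$-semistable. By assumption, all subsheaves of $W_{e-1}$ and of $E_0$ then satisfy $\bar\chi\le\bar\chi_c$ for $\sigma_0$. So both $E_0$ and $E$ are $\sigma_0$-semistable.

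The types of $K_a\subset E_0$ and $W_a\subset E$ add up to $c$. For $0<a<e$ both must therefore have reduced polynomial $\bar\chi_c$ for $\sigma_0$. It follows that every $\gr_a$ is $\sigma_0$-semistable with this reduced polynomial. Since $K_X\cdot H<0$,
\[ \Ext^2(\gr_a,\gr_b)=\Hom(\gr_b,\gr_a\otimes K_X)^\vee=0. \]
By Proposition \ref{prop:unob}, deformations of $(E_0,E,\Phi)$ lift along small extensions, and so do frames of their spaces of sections. Hence $Y^{ss}(\Delta)$ is smooth, and Proposition \ref{prop:blup} applies. The lifts of the $s_a$ can be prescribed, so their differentials are linearly independent. They are local equations of distinct boundary divisors of $\KK$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We pass from $H_-$ to $H_+$ through twisted polarizations, following \cite{MW}. Put $H_t=(1-t)H_-+tH_+$. The torsion-free sheaves $E$ of type $c$ that are $\mu_{H_t}$-semistable for some $t\in[0,1]$ form a bounded family, in any characteristic \cite[Thm.~6.8]{GRT1}. For a nonzero proper saturated subsheaf $F$ of such an $E$, and $\zeta\in\Num(X)_\QQ$, put
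\[ \xi_F=\frac{c_1(F)}{\rk F}-\frac{c_1(E)}{\rk E},\qquad
 \vartheta_\zeta(F)=\frac{\chi(F)}{\rk F}-\frac{\chi(E)}{\rk E}+\zeta\cdot\xi_F. \]
Every $\zeta$ has the form $c_1(G)/\rk G$. For rational $t$, write $(H_t,\zeta)$ for the corresponding polarization. By Riemann--Roch, $\bar\chi_F-\bar\chi_E$ has the lexicographic sign of $(H_t\cdot\xi_F,\vartheta_\zeta(F))$.

Only subsheaves with $H_-\cdot\xi_F\ge0$ or $H_+\cdot\xi_F\ge0$ can destabilize. By Grothendieck's lemma their types form a finite set $\Xi$. Since $c$ is primitive, none of the functions $\zeta\mapsto\vartheta_\zeta(F)$ vanishes identically. Choose a small $\zeta$ such that, for all $F\in\Xi$, $\vartheta_\zeta(F)$ is nonzero and has the sign of $\vartheta_0(F)$ whenever that is nonzero. Then $(H_\pm,\zeta)$ has no strictly semistable sheaves. Its moduli scheme maps to $M(H_\pm)$, isomorphically over $M^s(H_\pm)$. These maps will be $h_\pm$.

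Let $0=t_0<\dots<t_j=1$ consist of the endpoints and the zeros in $[0,1]$ of the nonzero functions $t\mapsto H_t\cdot\xi_F$, $F\in\Xi$. Put $\zeta_a=\zeta+a(H_+-H_-)$. For $a\gg0$, the polarizations $(H_{t_i},\zeta_a)$ and $(H_{t_{i+1}},\zeta_{-a})$ give each $F\in\Xi$ the same nonzero sign, namely its sign for $(H_t,\zeta)$ with $t_i<t<t_{i+1}$. So they have the same moduli scheme.

It remains to vary $a$: from $0$ to a large value at $t_0$, from a very negative to a large value at each interior $t_i$, and from a very negative value to $0$ at $t_j$. The functions $a\mapsto\vartheta_{\zeta_a}(F)$, $F\in\Xi$, have finitely many zeros, all rational. Proposition \ref{prop:good} applies at each zero, with $\sigma_0$ at the zero and $\sigma_\pm$ close to it on the two sides. Concatenating the diagrams proves smoothness and assertions (1)--(3).

Finally let $E\in U$, and let $F$ be a nonzero proper saturated subsheaf. Then $H_t\cdot\xi_F\le0$ on $[0,1]$. If it vanishes at $t_i$, then it vanishes at an endpoint, so $\vartheta_0(F)<0$. Moreover $a(H_+-H_-)\cdot\xi_F\le0$ for the values of $a$ used at $t_i$. So $E$ is stable for every polarization in the chain, and (4) follows.
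\end{proof}

\begin{rem}\label{rem:sharp}
Property (P) cannot simply be dropped from the first part of Theorem \ref{thm:main}(3). Take $X=\PP^2$ over $\mathbb C$ and $(\rk,c_1,c_2)=(2,0,2)$. The stable bundles are parametrized by the smooth conics \cite{Ba}, and they admit no universal family \cite{LP}. The Brauer class of the twisted universal family is thus nonzero. It remains nonzero over the function field, since the stable locus is smooth.

Suppose that a projective scheme $M_0$ carried a twisted family whose classifying map is an isomorphism over a dense open subset of $M(H)$. The Brauer class would extend to a resolution of the main component of $M_0$. That resolution is a smooth projective rational variety, so its Brauer group vanishes, a contradiction.
\end{rem}

\end{document}
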